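\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\PS}[1]{{\mathbb P}^{#1}}
\newcommand{\Op}[1]{{\mathcal O}_{{\mathbb P}^{#1}}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mI}{{\mathcal I}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\cnums}{{\mathbf C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Semistable Bundles on Conics]{Semistable Bundles on Conics:\\ Sharp Bounds and a Torelli Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the splitting type $a_1\ge\dots\ge a_r$ of a semistable bundle on $\PS{n}$ along a general conic satisfies $a_1-a_r\le (r-1)/2$, and that this is sharp in every rank. If $r$ divides $2c_1$ and $r\le5$, the $a_j$ are equal and we compute the class of the hypersurface $J_2$ of jumping conics. The bound $r\le5$ is also sharp. For rank 2 bundles on $\PS{2}$ we show that $J_2$ is reduced, apart from hyperplanes of conics through a point. Every stable rank 2 bundle on $\PS{n}$ is determined by $c_1$ and its set of jumping conics.
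\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a semistable bundle of rank $r$ on complex projective space $\PS{n}$, $n\ge2$. On a general line it splits as $\bigoplus\mO(b_j)$ with $b_1\ge\dots\ge b_r$. The Grauert--M\"ulich theorem \cite[Ch.~2, Sec.~2.1]{OSS} gives $b_j-b_{j+1}\le1$, hence $b_1-b_r\le r-1$, and the symmetric powers of $T\PS{2}$ attain this bound. For $r=2$ and $c_1=0$, Barth \cite{Barth-sb} showed that the jumping lines form a divisor of degree $c_2$. This divisor need not determine $E$. On $\PS{2}$, a general cubic is the curve of jumping lines of three different bundles \cite{Barth-P2}.

Vitter \cite{Vitter} proved two theorems of this kind for conics. The first says that the splitting type $a_1\ge\dots\ge a_r$ on a general conic satisfies $a_j-a_{j+1}\le1$, provided $n=2$ or $r=2$. The second, for $n=r=2$, says that the jumping conics form a hypersurface $J_2\subset\PS{5}$ in which the smooth ones are dense. Its degree is $c_2$ for $c_1=0$ and $c_2-1$ for $c_1=-1$. We strengthen both theorems.

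The generic splitting on conics turns out to be about twice as constrained as on lines. For all $n$ and $r$ we prove
\[
a_1-a_r\le \Big\lfloor\frac{r-1}{2}\Big\rfloor ,
\]
with equality for suitable stable bundles on $\PS{2}$ (Theorem~\ref{T1}).

Next suppose that $r$ divides $2c_1$, as is necessary if the $a_j$ are to be equal. We show that they are equal whenever $r\le5$, and that this fails in every rank $r\ge6$. For $r\le5$ and all $n$ we find the class of $J_2$ and the line pairs that it contains (Theorem~\ref{T2}). On $\PS{2}$ the formula reads
\[
\deg J_2=c_2-\frac{r-1}{2r}c_1^2-\frac32\sum_j\Big(b_j-\frac{c_1}{r}\Big)^2 ,
\]
which for $r=2$ gives the two degrees above.

In rank 2 much more is true (Theorem~\ref{T3}). On $\PS{2}$, a multiple component of $J_2$ can only be the hyperplane of conics through a point. On any $\PS{n}$, two stable rank 2 bundles with the same $c_1$ and the same \emph{set} of smooth jumping conics are isomorphic. No generality is assumed, so conics are the curves of lowest degree for which such a Torelli theorem holds. The proof occupies the last three sections.

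Jumping conics of rank 2 bundles on $\PS{2}$ were studied before \cite{Vitter} by Manaresi \cite{Manaresi}, and by Logachev \cite{Logachev}, who gave a determinantal description. Patel, Riedl and Tseng \cite[Sec.~3]{PRT} proved $a_j-a_{j+1}\le1$ for all $n$ and $r$, and for rational curves of any degree. This gives $a_1-a_r\le r-1$. Ran \cite{Ran} computed the degree of the divisor of jumping rational curves in any rank, assuming $b_1-b_r\le1$ and a transversality condition. His hypotheses hold in rank 2, but they can fail in rank 3, and Theorem~\ref{T2} needs neither. The closest Torelli theorem is that of Le Potier and Tikhomirov \cite{LPT}: a \emph{general} rank 2 bundle on $\PS{2}$ with $c_1=0$ and $c_2\ge4$ is determined by its jumping lines.

Our starting points are the classical proof of the Grauert--M\"ulich theorem and the monads of Barth, Hulek and Donaldson. We do not obtain a complete list of the splitting types that occur on general conics.

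\section{Preliminaries}

Stability means slope stability, and $\mu=c_1/r$. Chern classes on $\PS{n}$ are regarded as integers. Let $\mM$ be the space of conics, a $\PS{5}$-bundle over the Grassmannian of planes. Let $\bI\subset\PS{n}\times\mM$ be the universal conic, with projections $\pi_0$ and $\pi_1$. The map $\pi_0$ is smooth with irreducible fibers, and we write $T=T_{\bI|\PS{n}}$. The singular conics form an irreducible hypersurface $S\subset\mM$, and $D=\pi_1^{-1}(S)$ is also irreducible. A \emph{line pair} is a conic $L_1+L_2$ with $L_1\ne L_2$.

A reduced conic $C$ has normal bundle $N=(\Op{n}(2)\oplus\Op{n}(1)^{n-2})|_C$, and
\[
T_C=\ker\big(H^0(N)\otimes\mO_C\to N\big).
\]
For smooth $C$ this gives $T_C=W\otimes\Op{1}(-1)$ with $\dim W=2n$. For a line pair, let $K_i\subset H^0(N)$ be the $n$-dimensional space of sections vanishing on $L_i$. It is the tangent space to the family of conics containing $L_i$. Since $H^0(N)\to H^0(N_{L_i})$ is onto,
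\begin{equation}\label{E:pair}
T^*_{L_i}\cong\mO(1)^n\oplus\mO^n,\qquad \mO(1)^n=K_i^\perp .
\end{equation}
The fiber of $T$ at the node is $K_1\oplus K_2$.

A general conic misses any given subset of $\bI$ of codimension two. So saturated subsheaves of bundles on $\bI$ restrict to subbundles on it. The next lemma is a form of the familiar fact that the universal conic has no rational section.

\begin{Lem}\label{L:parity}
A line bundle on $\bI$ has the same degree on both lines of a line pair. Hence every torsion-free sheaf on $\bI$ has even degree on a general conic.
\end{Lem}

\begin{proof}
The ordered line pairs form a connected family. For the second statement, take the determinant.
\end{proof}

Let $\Phi^i\subset\pi_0^*E$ be the saturated subsheaf whose restriction to a general conic $C$ is the sum of the summands of degree $\ge i$. Write $(\Phi^i/\Phi^{i+1})_C=V_i\otimes\Op{1}(i)$. On $\pi_0^{-1}(x)$ the $\Phi^i$ form a moving flag in the fixed space $E_x$, so we can differentiate. The resulting map $T\otimes\Phi^i\to\pi_0^*E/\Phi^i$ is $\mO$-linear. Comparing degrees on $C$ gives $d\Phi^i\subset\Phi^{i-1}$ and linear maps
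\[
\theta_w\colon V_i\to V_{i-1},\qquad w\in W .
\]
These commute, because partial derivatives do. A saturated subsheaf of $\pi_0^*E$ which is constant along the fibers of $\pi_0$ descends to a subsheaf of $E$ \cite[Ch.~2, Lemma 2.1.2]{OSS}.

The same construction applies to lines. We write $F^i(L)\subset E_x$ for the flag defined by a general line $L$ through $x$. Again $dF^i\subset F^{i-1}$.

\section{Generic Splitting on Conics}

\begin{Thm}\label{T1}
Let $E$ be a semistable bundle of rank $r$ on $\PS{n}$, with splitting type $a_1\ge\dots\ge a_r$ on a general conic.
\begin{enumerate}
\item[(i)] Each odd integer occurs an even number of times among the $a_j$, and each integer strictly between $a_r$ and $a_1$ occurs at least twice.
\item[(ii)] $a_1-a_r\le\lfloor (r-1)/2\rfloor$.
\end{enumerate}
For every $r$, equality holds in \textup{(ii)} for some stable bundle on $\PS{2}$.
\end{Thm}

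\begin{Lem}\label{L:two}
Let $a_r\le i<a_1$, and let $U\subset V_i$ be spanned by the $\theta_wV_{i+1}$. Then either $\dim U\ge2$, or $i=a_r$ and $U=V_i$.
\end{Lem}

\begin{proof}
Suppose $\dim U\le1$. Let $\Psi$ be the saturated sheaf generated by $\Phi^{i+1}$ and its first derivatives, so that $(\Psi/\Phi^{i+1})_C=U\otimes\Op{1}(i)$. We claim that $\Psi$ is constant along the fibers of $\pi_0$. This is clear if $U=0$.

If $\dim U=1$, the image of $T$ in $\mathcal{H}om(\Phi^{i+1},\Psi/\Phi^{i+1})$ restricts to $\Op{1}(-1)^k$ on $C$, with $k>0$. Lemma~\ref{L:parity} gives $k\ge2$. Near a general point of a fiber of $\pi_0$, let $\psi$ generate $\Psi$ modulo $\Phi^{i+1}$. For a section $\sigma$ of $\Phi^{i+1}$ write $d\sigma\equiv\alpha_\sigma\psi \pmod{\Phi^{i+1}}$. Applying $d$ gives $\alpha_\sigma\wedge d\psi\equiv0\pmod\Psi$. The forms $\alpha_\sigma$ span a space of dimension $k\ge2$, so $d\psi\equiv0\pmod\Psi$. This proves the claim.

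Thus $\Psi$ descends to a subsheaf of $E$. On $C$ its summands have degree $\ge i$, and at least one has degree $>i$. The summands of the quotient have degree $\le i$. By semistability the quotient is zero.
\end{proof}

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
Part (i) follows from Lemma~\ref{L:parity}, applied to $\Phi^i/\Phi^{i+1}$, and Lemma~\ref{L:two}.

Put $s=a_1-a_r$. By (i) we have $r\ge2s+1$, unless $a_1$ and $a_r$ are even and the multiplicities are $1,2,\dots,2,1$. We must exclude this case. If $s=2$, then $r=4$ divides $2c_1$, which contradicts Theorem~\ref{T2}(i) below. The proof of that statement does not use the present section. So let $s\ge4$, and twist $E$ so that $a_1=0$. Then $\mu<0$.

\smallskip
\emph{Step 1. A binary form with distinct roots.}
By Lemma~\ref{L:two}, the line $V_0$ generates $\bigoplus V_i$ under the commuting maps $\theta_w$. So $W_0=\{w\mid\theta_wV_0=0\}$ acts as zero on every $V_i$, and $W/W_0\cong V_{-1}$ has dimension 2. Let $\varphi$ be the rational map from $\bI$ to the flag bundle of $E$ given by the $\Phi^i$. The saturated subsheaf $\mK=\ker d\varphi\subset T$ then has corank 2, and $\mK^\perp$ restricts to $\Op{1}(1)^2$ on $C$.

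The map $\theta_w^s\colon V_0\to V_{-s}$ defines a nonzero binary form $\Gamma$ of degree $s$ on $W/W_0$. It is apolar to a nonzero quadric, since $\dim V_{-2}=2$. In suitable coordinates it is therefore $u^s+v^s$, $u^{s-1}v$ or $u^s$. In the last two cases the unique multiple factor defines a rank one subsheaf of $\mK^\perp$ of degree 1 on $C$, contrary to Lemma~\ref{L:parity}. Hence $\Gamma$ has distinct roots.

\smallskip
\emph{Step 2. At a general point $(x,L_1+L_2)$ of $D$, with $x\in L_1$, we have $K_1\not\subset\mK$.}
Restrict $\bI$ to a general disc meeting $S$ transversally at a general line pair. On the resulting smooth surface choose a line bundle $\mL$ of fiber degree 1. There is a map $\mL\to\mK^\perp\subset T^*$ which is nonzero on the general fiber. After twisting $\mL$ by multiples of the two lines, we may assume that $\mL\to T^*$ vanishes identically on neither line.

By (\ref{E:pair}), $\mL$ has degree at most 1 on each line. So it has degree 1 on one of them, which we call $L_2$. There the map is nowhere zero and takes values in $K_2^\perp$. At the node $K_1^\perp\cap K_2^\perp=0$. Hence the value of the map at a general point of $L_1$ lies in $\mK^\perp$ but not in $K_1^\perp$. Since $D$ is irreducible, the assertion follows.

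\smallskip
\emph{Step 3. The contradiction.}
Fix a general $x$, and let $D_x=D\cap\pi_0^{-1}(x)$. Near a general point of $D_x$, the map $\varphi$ is regular and $\mK$ is an integrable subbundle. On $\pi_0^{-1}(x)$ we can thus write $\varphi=\bar\varphi\circ\rho$ locally, where $\rho$ is a submersion onto a germ of a surface. By Step 2, $\rho$ is not constant on the subvarieties $\{L_1=\text{const}\}$ of $D_x$. So $\rho|_{D_x}$ has generic rank 1 or 2. Note that $\Phi^0$ is a line bundle, of degree 0 on $L_1$ by Lemma~\ref{L:parity}.

Suppose the rank is 1. Then $D_x$ and a general $\{L_1=\text{const}\}$ have locally the same image under $\rho$. Let $U_x\subset E_x$ be the span of the lines $\Phi^0$ at the general points of $D_x$. It is already spanned by those with one fixed general $L_1$. The $U_x$ define a nonzero saturated subsheaf $U\subset E$. As $L_2$ varies, the maps $\mO_{L_1}\cong\Phi^0_{L_1}\to E_{L_1}$ are sections of $U_{L_1}$ which span its general fiber. Hence $\deg U\ge0$, contradicting semistability.

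Suppose the rank is 2. Let $\sigma$ be a local generator of $\Phi^0$, and $\sigma^*$ one of the annihilator of $\Phi^{1-s}$. Up to a nonzero factor, the polarization of $\Gamma$ is $\sigma^*(\partial_{\xi_1}\cdots\partial_{\xi_s}\sigma)$. This depends only on $\bar\varphi$, and a general point of $D_x$ maps to a general point of the surface. So we may compute $\Gamma$ with vector fields on $D_x$.

Let $\xi$ be tangent to $\{L_1=\text{const}\}$ with $d\rho(\xi)\neq0$, and let $\eta$ be arbitrary. Since $\sigma\in F^0(L_1)$, we have $\partial_\eta\sigma\in F^{-1}(L_1)$, and so $\partial_\xi^{s-1}\partial_\eta\sigma\in F^{-1}(L_1)$. By Lemma~\ref{L:parity}, $\sigma^*$ comes from a map $E_{L_1}\to\mO(-s/2)$. As $s\ge4$, this map kills $F^{-1}(L_1)$. Thus $\Gamma(\xi,\dots,\xi,\eta)=0$ for all $\eta$, and $\xi$ is a multiple root of $\Gamma$. This contradicts Step 1.
\end{proof}

The examples come from the following construction.

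\begin{Prop}\label{P:ex}
Let $k_0,\dots,k_{r-1}$ be integers, not all equal, with $k_j=k_{r-1-j}$ and $|k_j-k_{j+1}|\le1$. If $r$ is odd, assume that the middle one is even. Then there is a stable bundle on $\PS{2}$ which splits as $\bigoplus\Op{1}(k_j)$ on a general conic.
\end{Prop}

\begin{proof}
Working outward from the middle, choose integers $w_j$ with $w_j-w_{j+1}\in\{0,1\}$ and $w_j+w_{r-1-j}=-k_j$. After a twist we may assume $w_{r-1}=0$. Let $V$ be the space of binary forms of degree $r-1$, and let $L=\{x_2=0\}$. Fix $N>\sum w_j$, and define a map to $\PS{1}$ near $L$ by $\psi=(x_0^N:x_1^N)$.

Locally along $L$, choose a frame $e_0,\dots,e_{r-1}$ of $V\otimes\Op{2}$ in which the form $e_j(x)$ vanishes to order exactly $j$ at $\psi(x)$. Let $E\subset V\otimes\Op{2}$ be generated by the $x_2^{w_j}e_j$ near $L$, and equal to $V\otimes\Op{2}$ elsewhere. Since the $w_j$ are nonincreasing, $E$ does not depend on the frames. It is a bundle of degree $-\sum w_j$.

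A general conic $C$ meets $L$ at points $p,q$ with $\psi(p)\ne\psi(q)$. Choose a coordinate $z$ with $\psi(p)=0$ and $\psi(q)=\infty$. Let $t$ be a parameter on $C$ at $p$. Because $w_j-w_{j+1}\le1$, the elements $t^{w_j}(z-\psi(t))^j$ generate the same module as the $t^{w_j}z^j$. Arguing in the same way at $q$, we obtain
\[
E_C\cong\bigoplus\mO_C(-w_jp-w_{r-1-j}q),
\]
as required.

For stability, let $U\subset V\otimes\Op{2}$ be saturated, of rank $0<m<r$ and degree $-d\le0$. We must show $\deg(U\cap E)<m\mu(E)$. This is clear if $d\ge N$. Let $d<N$. The Wronskians of the subspaces $U_x\subset V$, $x\in L$, give a nonzero form on $L\times\PS{1}$ of degree $d$ in $x$. It cannot vanish on the graph of $\psi$. So at a general point of $L$, $U$ projects isomorphically onto the span of $e_0,\dots,e_{m-1}$. Therefore
\[
\deg(U\cap E)\le-(w_0+\dots+w_{m-1})<m\mu(E).\qedhere
\]
\end{proof}

For $r\ge3$, the sequences $(s,\dots,1,0,1,\dots,s)$ and $(s,\dots,1,0,0,1,\dots,s)$ give equality in Theorem~\ref{T1}(ii). For $r\le2$ equality is automatic.

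\section{Jumping Conics}

In this section $E$ is semistable and $e=2\mu$ is an integer. A smooth conic is \emph{jumping} if $E_C\not\cong\Op{1}(e)^r$. A line pair $C$ is \emph{non-jumping} if both lines have the generic splitting type $(b_j)$ and
\[
E_C\cong\bigoplus_j\mO_C(b_j,e-b_j),
\]
where the two entries are the degrees on the two lines. Equivalently, $b_j+b_{r+1-j}=e$, both lines have the generic type, and the flags $F^\bullet(L_1)$ and $F^\bullet(L_2)$ at the node are opposite. This is an open condition on line pairs. For $r=2$ it agrees with the definition in \cite{Vitter}.

Locally on $\mM\smallsetminus S$, choose a line bundle $\mL$ of degree $-e-1$ on the conics. Then $R\pi_{1*}(\pi_0^*E\otimes\mL)$ is represented by a square matrix, whose determinant vanishes exactly at the jumping conics. If the general conic is not jumping, this defines an effective divisor on $\mM\smallsetminus S$. Its closure in $\mM$ is denoted by $J_2$. Let $A$ be the class of the divisor of conics meeting a fixed linear space of codimension two.

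\begin{Thm}\label{T2}
Let $E$ be a semistable bundle on $\PS{n}$ whose rank $r\le5$ divides $2c_1$.
\begin{enumerate}
\item[(i)] The general conic is not jumping.
\item[(ii)] The class of $J_2$ is
\[
\Big(c_2-\frac{r-1}{2r}c_1^2\Big)A-\frac12\sum_j(b_j-\mu)^2\,S .
\]
\item[(iii)] A line pair lies in $J_2$ if and only if it is jumping.
\end{enumerate}
For every $r\ge6$ and every $c_1$ with $r\mid 2c_1$, \textup{(i)} fails for some stable bundle on $\PS{2}$.
\end{Thm}

For $n=2$, $A$ is a hyperplane and $S$ is a cubic, which gives the formula in the introduction. The rank enters only through the next lemma. So (i)--(iii) hold in any rank as soon as one line pair is non-jumping.

\begin{Lem}\label{L:opp}
If $r\le5$, the general line pair is non-jumping.
\end{Lem}

\begin{proof}
Twist so that $e=0$ or $-1$. By the Grauert--M\"ulich theorem, $(b_j)$ is zero, in which case there is nothing to prove, or one of the following:
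\begin{enumerate}
\item[(a)] $(0,-1)$, $(1,0,-1)$, $(1,0,-1,-2)$, $(2,1,0,-1,-2)$;
\item[(b)] $(1,0,0,-1)$, $(1,0,0,0,-1)$;
\item[(c)] $(0,0,-1,-1)$, $(1,1,0,-1,-1)$.
\end{enumerate}
We must show that two general lines $L,L'$ through a general point $x$ give opposite flags.

In case (a), no proper step $F^i$ is constant, since it would destabilize $E$. Along a general arc of lines through $x$, the flags are therefore the osculating flags of a curve $\gamma(t)$ in $E_x$ with nonzero Wronskian. The determinant of $\gamma(t),\dots,\gamma^{(k-1)}(t),\gamma(t'),\dots,\gamma^{(r-k-1)}(t')$ has as leading term a nonzero multiple of $(t-t')^{k(r-k)}$ times the Wronskian. So nearby flags are opposite.

For the other cases let $U\subset E$ be the saturated subsheaf spanned by the spaces $F^{b_1}(L)$. Say $F^{b_1}$ has rank $m$ and $U$ has rank $m+k$. Filter the pullback of $U$ to the incidence variety of lines by the successive derivatives of $F^{b_1}$. On a general line, the quotient added by the $l$-th derivatives is generically generated by copies of $\mO(b_1-l)$. Hence
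\begin{equation}\label{E:span}
\deg U\ge(m+k)b_1-k(k+1)/2 .
\end{equation}

In case (b), semistability and (\ref{E:span}) force $U$ to have rank at least 3. The same holds for the corresponding subsheaf of $E^*$. If the flags were not opposite, we would have $F^1(L)\subset F^0(L')$ for general $L,L'$. The two subsheaves would then annihilate each other, and $r\ge6$.

In case (c), the $F^{b_1}(L)$ form an irreducible family of lines in $\mathbf P(E_x)$. If any two meet, they are coplanar or concurrent. If they are coplanar, then $k\le1$ and $\mu(U)\ge b_1-\frac13>\mu$, which is impossible. If they are concurrent, the common point defines a rank one subsheaf of $E$ on which the derivative of $F^{b_1}$ vanishes. On $L$, the kernel of this nonzero derivative is a direct summand of $\mO(b_1)^2$. So the subsheaf has degree $b_1>\mu$, which is again impossible. Thus $F^{b_1}(L)\cap F^{b_1}(L')=0$, and this settles $r=4$.

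For $r=5$ let $n_{ij}=\dim\operatorname{gr}^i_{F(L)}\operatorname{gr}^j_{F(L')}E_x$. This is a symmetric matrix with row sums $2,1,2$. We have shown $n_{11}=0$, and by duality $n_{-1,-1}=0$. The outer rows give $n_{10}=n_{-1,0}$, and the middle row then forces both to vanish. So the flags are opposite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Over a small neighborhood $B\subset\mM$ of a line pair $C=L_1+L_2$, write $D=D_1\cup D_2$ with $L_i\subset D_i$. Then $D_1\cdot L_1=-1$ and $D_1\cdot L_2=1$.

(i) Let $C$ be non-jumping. Choose a section $p$ of $\pi_1$ over $B$ through a point of $L_1\smallsetminus L_2$. Send $(x,C')\in\bI$ to $x$ together with the line joining $x$ to $p(C')$, or the tangent line if $x=p(C')$. This is a holomorphic map to the incidence variety of lines, and it takes $L_1$ to the fiber over $L_1$. The splitting type is constant near that fiber. Hence $\pi_0^*E\cong\bigoplus\pi_0^*\mO(b_j)$ on a neighborhood of $L_1$ in $\bI$. We may assume that this splitting agrees on $L_1$ with the given splitting of $E_C$. Shrink $B$, and define a bundle $E'$ by
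\begin{equation}\label{E:mod}
E'=\pi_0^*E\ \text{ off }D_1,\qquad E'=\bigoplus\pi_0^*\mO(b_j)\otimes\mO(b_jD_1)\ \text{ near }D_1 .
\end{equation}

The bundle $E'$ is trivial on $L_1$. Let $y$ be an affine coordinate on $L_2$ vanishing at the node. Then $E'_{L_2}$ is obtained from $\bigoplus\mO((e-b_j)\infty)$ by replacing the standard frame at $y=0$ with the columns of $g(y)\operatorname{diag}(y^{-b_j})$, where $g(0)=1$. Replacing $g(y)$ by $g(\lambda y)$ does not change the isomorphism class for $\lambda\ne0$, and it gives $\mO(e)^r$ for $\lambda=0$. By semicontinuity $E'_{L_2}\cong\mO(e)^r$. So $E'_C\cong\mO_C(0,e)^r$. Since $H^1(\mO_C)=0$, after shrinking $B$ the bundle $E'$ is a sum of $r$ copies of one line bundle. No smooth conic in $B$ is jumping. With Lemma~\ref{L:opp} this proves (i), and it shows that $C\notin J_2$.

(ii) Let $\Lambda\subset\mM$ be a general complete intersection curve. It meets $S$ transversally at non-jumping line pairs. On the smooth surface $\pi_1^{-1}(\Lambda)$ put $\delta=c_1^2/2r-\operatorname{ch}_2$. Then
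\[
\delta(\pi_0^*E)=\Big(c_2-\frac{r-1}{2r}c_1^2\Big)A\cdot\Lambda .
\]
Perform the modification (\ref{E:mod}) at every singular fiber. Each one adds $\frac12\sum b_j^2$ to $\operatorname{ch}_2$ and $(\sum b_j)^2$ to $c_1^2$. So each lowers $\delta$ by $\frac12\sum(b_j-\mu)^2$.

The modified bundle is trivial on the $(-1)$-curves $L_1$, so it descends to the $\PS{1}$-bundle obtained by contracting them. There it is $\Op{1}(e)^r$ on all fibers except those over $J_2\cap\Lambda$. Twist it to have slope $-1$ on the fibers. Its direct image is then zero, and its first higher direct image has length $J_2\cdot\Lambda$. By Riemann--Roch its Euler characteristic is $-\delta$. Thus $J_2\cdot\Lambda=\delta$. The curves $\Lambda$ detect divisor classes on $\mM$, so (ii) follows.

(iii) It remains to show that a line pair $C\notin J_2$ is non-jumping. Choose $B$ disjoint from $J_2$, with $S\cap B$ connected, so that the family over $B$ is $xy=\epsilon z^2$, where $\epsilon$ is an equation of $S$. Let $G$ be the twist of $\pi_0^*E$ by a line bundle of bidegree $(0,-e)$.

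For large $k$ consider the reflexive sheaf $\mA=\pi_{1*}G(kD_1)$, and the map $\pi_1^*\mA\to G$ on the complement of $D_1$. It is an isomorphism over $B\smallsetminus S$. It is also one over the non-jumping line pairs, by the proof of (i) and because $\pi_{1*}\mO(lD_1)=\mO_B$ for $l\ge0$. What remains has codimension at least two. So the map is an isomorphism, and $\mA$ is locally free by faithful flatness. After shrinking $B$, the bundle $G$ therefore has a frame off $D_1$. In the same way it has a frame off $D_2$. The two frames differ by a matrix which is constant on each smooth conic.

The action $(x,y,z)\mapsto(\lambda x,\lambda^{-1}y,z)$ of $\cnums^*$ thus lifts to $G$ off $D_1\cap D_2$, fixing both frames. By Hartogs' theorem it lifts everywhere. On each line of a singular fiber, $G$ splits equivariantly, and its weights at the fixed point other than the node are zero. So on that fiber $G\cong\bigoplus\mO(k_j,-k_j)$, where the $k_j$ are, up to a common sign, the weights at the node. These weights are constant along $S\cap B$. Comparing with a general line pair gives $(k_j)=(b_j)$, so $C$ is non-jumping.

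Finally let $r\ge6$. Apply Proposition~\ref{P:ex} to the sequence which begins with $e+1,e,e-1$, ends with $e-1,e,e+1$, and has all other terms equal to $e$. This is allowed because $e$ is even when $r$ is odd.
\end{proof}

We now turn to rank 2. For $p\in\PS{2}$ let $H_p\subset\PS{5}$ be the hyperplane of conics through $p$.

\begin{Thm}\label{T3}
Let $E$ be a stable rank 2 bundle on $\PS{n}$.
\begin{enumerate}
\item[(i)] If $n=2$, every component of $J_2$ other than a hyperplane $H_p$ has multiplicity one.
\item[(ii)] If $E'$ is a stable rank 2 bundle with the same $c_1$ and the same set of smooth jumping conics, then $E'\cong E$.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of \textup{(i)}]
Let $C$ be a general member of such a component, and write $E_C=\Op{1}(e+a)\oplus\Op{1}(e-a)$ with $a\ge1$. The first summand lifts $C$ to a curve $\tilde C\subset\mathbf P(E)$. These lifts form a 4-dimensional family.

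Suppose they sweep out only a surface. On a resolution of that surface we have $\tilde C^2\ge3$ and $h\cdot\tilde C=2$, where $h$ is the pullback of a line. The Hodge index theorem gives $h^2=1$. So the surface is a rational section of $\mathbf P(E)$, defined by a map $\Op{2}(k)\to E$ with finitely many zeros. Since the component is not an $H_p$, the conic $C$ misses these zeros. Then $2k=e+a>c_1$, contrary to stability.

So the lifts sweep out $\mathbf P(E)$, and the normal bundle $\tilde N$ of $\tilde C$ has no negative summand. From
\[
0\to\Op{1}(-2a)\to\tilde N\to\Op{1}(4)\to0
\]
we get $4\le h^0(\tilde N)=6-2a$. Hence $a=1$ and $h^0(\tilde N)=4$. The square matrix defining $J_2$ has corank one at $C$. If its determinant had zero differential, its kernel would extend to first order in every direction. Every first order deformation of $C$ would then lift to $\tilde C$, giving $h^0(\tilde N)\ge5$. So $J_2$ is smooth at $C$.
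\end{proof}

For (ii) we normalize $c_1$ to be $0$ or $-1$. When $n=2$, let $\tau(q)$ and $\tau'(q)$ be equations of $J_2$ for $E$ and $E'$, as polynomials in the quadratic form $q$. By (i), after scaling,
\begin{equation}\label{E:tau}
\tau(q)\prod_k q(p_k)=\tau'(q)\prod_l q(p'_l)
\end{equation}
for finitely many points $p_k,p'_l$. We say that a quantity \emph{agrees} if it has the same value for $E$ and for $E'$.

\section{Rank 2 Stable Bundles on $\PS{2}$ with $c_1=-1$}

Put $H=H^1(E(-2))$ and $M=H^1(E(-1))$, of dimensions $c_2-1$ and $c_2$. Let $\gamma_\ell\colon H\to M$ be multiplication by the linear form $\ell$. We use the following facts from Hulek \cite{Hulek}. Serre duality gives $M$ a nondegenerate symmetric form, and multiplication by $\ell\ell'$ from $H$ to $H^1(E)=H^*$ is $\gamma_\ell^t\gamma_{\ell'}$. The form and the maps $\gamma_\ell$ determine a monad with cohomology $E$. For general $\ell$ the map $\gamma_\ell^t\gamma_\ell$ is invertible.

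As in \cite{Vitter}, $\tau(q)$ is the determinant of $q\colon H\to H^*$. Also, no nonzero $h\in H$ is killed by all $\gamma_\ell$ with $\ell(p)=0$, because the Koszul sequence identifies the common kernel with $H^0(E\otimes\mI_p)=0$.

Choose general coordinates $x,y,z$. In suitable bases, orthonormal for $M=H\oplus\cnums$,
\[
\gamma_z=\binom{1}{0},\qquad\gamma_x=\binom{X}{u_1^t},\qquad\gamma_y=\binom{Y}{u_2^t}.
\]
Since $\gamma_\ell^t\gamma_{\ell'}=\gamma_{\ell'}^t\gamma_\ell$, the matrices $X,Y$ are symmetric and
\begin{equation}\label{E:comm}
[X,Y]=u_2u_1^t-u_1u_2^t .
\end{equation}

We claim that the numbers $u_a^t\,\omega\,u_b$ agree for all words $\omega$ in $X,Y$. Adjoining a $1\times1$ block with $u_1=u_2=0$ preserves (\ref{E:comm}) and these numbers, and multiplies $\tau$ by a factor $q(p)$. By (\ref{E:tau}) we may therefore assume $\tau=\tau'$ while proving the claim.

For $v\in\cnums^2$ put $\ell_v=v_1x+v_2y$, $X_v=v_1X+v_2Y$ and $u_v=v_1u_1+v_2u_2$. Then
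\[
\tau(z^2+z\ell_v+\epsilon\ell_w^2)=\det\big(1+X_v+\epsilon(X_w^2+u_wu_w^t)\big).
\]
Expanding the logarithm to first order in $\epsilon$ shows that
\begin{equation}\label{E:known}
\tr X_v^{k+2}\qquad\text{and}\qquad \tr(X_v^kX_w^2)+u_w^tX_v^ku_w
\end{equation}
agree for all $k\ge0$.

We use induction on the length $k$ of $\omega$. By \emph{lower terms} we mean a universal polynomial in the numbers attached to shorter words. By (\ref{E:comm}), permuting the letters of $\omega$ changes $u_a^t\omega u_b$ by lower terms. Exchanging two adjacent letters in a word of length $k+2$ changes its trace by zero or by
\[
\pm\tr(\omega[X,Y])=\pm\, u_1^t(\omega-\omega^t)u_2,
\]
with $\omega$ of length $k$. Since $\omega^t$ is the reversed word, this also consists of lower terms. So $\tr(X_v^kX_w^2)$ is a polarization of $\tr X_v^{k+2}$ plus lower terms, and it agrees. By (\ref{E:known}), $u_w^tX_v^ku_w$ agrees. Polarizing in $w$ and $v$ completes the induction.

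Return to the original matrices. The vectors $\omega u_a$ span $H$. Otherwise their orthogonal complement would be a nonzero invariant subspace on which $X$ and $Y$ commute. A common eigenvector $h$ in it would satisfy $\gamma_\ell h=0$ for all $\ell$ vanishing at some point, which we have excluded. So the $\omega u_a$ and their counterparts for $E'$ span nondegenerate quadratic spaces and have the same scalar products. The resulting isometry carries $(X,Y,u_1,u_2)$ to $(X',Y',u_1',u_2')$. Hence $E\cong E'$. \qed

\section{Rank 2 Stable Bundles on $\PS{2}$ with $c_1=0$}\label{S:even}

Keep the notation $H$, $M$, $\gamma_\ell$. Now $\dim H=\dim M=c_2$, and $\gamma_\ell$ is invertible when $E$ is trivial on the line $\ell=0$. Let $\ell=z+t_1x+t_2y$ be such a line, and put
\[
X=\gamma_\ell^{-1}\gamma_x,\qquad Y=\gamma_\ell^{-1}\gamma_y,\qquad X_v=v_1X+v_2Y .
\]
We use the ADHM description of $E$ (\cite{Donaldson}, \cite[Ch.~2]{Nakajima}). There are maps $i\colon\cnums^2\to H$ and $j\colon H\to\cnums^2$ with $[X,Y]=ij$, such that $E$ is the cohomology of the monad
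\[
H\otimes\mO(-1)\xrightarrow{(\ell X-x,\ \ell Y-y,\ \ell j)}(H^2\oplus\cnums^2)\otimes\mO\xrightarrow{(y-\ell Y,\ \ell X-x,\ -\ell i)}H\otimes\mO(1).
\]
No proper subspace invariant under $X,Y$ contains $\operatorname{im}i$, and no nonzero one lies in $\ker j$. Consequently the $2\times2$ matrices $j\omega i$, for all words $\omega$, determine $(X,Y,i,j)$ up to isomorphism. Set
\[
f_a(v)=jX_v^ai,\qquad a\ge0,
\]
and let $f_a(v_1,\dots,v_a)$ be the symmetric multilinear polarization. Reordering words by means of $[X,Y]=ij$ expresses each $j\omega i$ as a universal polynomial in these polarizations. So \emph{the $f_a$ determine $E$.}

We have $\tr f_a(v)=\tr(X_v^a[X,Y])=0$. Thus the $f_a$ take values in $\mathfrak{sl}_2$, which we equip with the form $\la g,h\ra=\tr gh$.

\begin{Lem}\label{L:irr}
No line in $\cnums^2$ is preserved by all the $f_a(v)$. In particular $i$ is injective and $j$ is surjective.
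\end{Lem}

\begin{proof}
Such a line $R$ would be preserved by all $j\omega i$. Then $R$ and $\sum_\omega\omega iR\subset H$ define a submonad, whose cohomology is torsion-free of rank one and degree zero. It maps to $E$, and on the line $\ell=0$ this map is the inclusion $R\subset\cnums^2$. This contradicts stability.
\end{proof}

\begin{Lem}\label{L:gram}
For general $\ell$, the numbers $\la f_a(v),f_b(v)\ra$ agree for all $a,b,v$.
\end{Lem}

\begin{proof}
Let $m=(m_{kl})$ be a symmetric $2\times2$ matrix of linear forms. Up to a constant factor,
\begin{equation}\label{E:det}
\tau(\det m)=\det(\gamma_{m_{kl}}),
\end{equation}
where the right side is a block determinant (compare \cite{Logachev}). Indeed, when $\det m$ defines a smooth conic, the cokernel of $m\colon\mO(-2)^2\to\mO(-1)^2$ is the line bundle of degree $-1$ on it. Tensoring with $E$ shows that the two sides of (\ref{E:det}) have the same divisor on this open set. Its complement is the irreducible hypersurface where the three entries of $m$ are dependent. Both sides have degree $2c_2$, so their ratio is constant.

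By a linear change of $x,y$ it suffices to treat $X_v=X$. Take $m$ with diagonal entries $\lambda\ell-x$ and $\lambda'\ell-x$, and off-diagonal entry $\epsilon y$. The coefficient of $\epsilon^2$ in $\log\tau(\det m)$ is
\[
-\tr\big((\lambda-X)^{-1}Y(\lambda'-X)^{-1}Y\big).
\]
So $\tau$ determines the numbers $T_{a,b}=\tr(X^aYX^bY)$. Now
\[
\la f_a(v),f_b(v)\ra=\tr\big(X^a[X,Y]X^b[X,Y]\big)=2T_{a+1,b+1}-T_{a+2,b}-T_{a,b+2}.
\]
A factor $q(p)$ in (\ref{E:tau}) contributes to $T_{a,b}$ in the same way as a pair of $1\times1$ matrices. It therefore contributes zero to this combination.
\end{proof}

Lemma~\ref{L:gram} compares the $f_a$ only one direction $v$ at a time. To compare different directions, we move $\ell$ in a small open set. By Lemma~\ref{L:irr}, the factorization $[X,Y]=ij$ is unique up to $GL_2$ and can be chosen holomorphically in $(t_1,t_2)$.

Let $\partial_u$ be the derivative in the direction $u\in\cnums^2$. Then $\partial_uX_v=-X_uX_v$, and so $\partial_u(ij)=-2X_uij-ijX_u$. It follows that
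\[
\partial_ui=-2X_ui+i\alpha_u,\qquad\partial_uj=-jX_u-\alpha_uj
\]
for a $2\times2$ matrix $\alpha_u$. The connection $\nabla_u=\partial_u+[\alpha_u,\cdot\,]$ preserves $\la\ ,\ \ra$, and
\[
\nabla_u(j\omega i)=j(\partial_u\omega-X_u\omega-2\omega X_u)i .
\]
Taking $\omega=X_v^a$ gives
\begin{align}
\nabla_vf_a(v)&=-(a+3)f_{a+1}(v),\label{E:d1}\\
\nabla_uf_1(v)&=-4f_2(u,v),\label{E:d2}\\
\nabla_uf_2(v)&=-5f_3(u,v,v)-\tfrac13\det(v,u)\,[f_1(v),f_0].\label{E:d3}
\end{align}
For the last formula we used the identity
\[
2X^2Y+XYX+2YX^2=\tfrac53(X^2Y+XYX+YX^2)+\tfrac13[X,[X,Y]].
\]

\begin{Lem}\label{L:iso}
For general $\ell$ there is an isometry $\iota$ of $\mathfrak{sl}_2$ with $\iota f_a(v)=f'_a(v)$ for all $a$ and $v$. Moreover, for general $v$ the vectors $f_0$, $f_1(v)$, $h$ form a basis, where $h$ is $f_2(v)$ or some $f_1(w)$.
\end{Lem}

\begin{proof}
By Lemma~\ref{L:gram} and polarization, all scalar products among $f_0$ and the $f_1(u)$ agree. By (\ref{E:d2}),
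\[
\partial_u\la f_1(v),f_1(v)\ra=-8\la f_1(v),f_2(u,v)\ra,
\]
so the right side agrees. Polarizing $\la f_1(v),f_2(v)\ra$ now shows that $\la f_1(u),f_2(v)\ra$ agrees. The Gram determinant of $f_0,f_1(v),f_2(v)$ also agrees, so $E$ and $E'$ fall under the same one of the following cases.

\emph{Case 1: $f_0,f_1(v),f_2(v)$ form a basis for general $\ell$ and $v$.}
Let $\iota_v$ be the isometry taking this basis to $f_0',f_1'(v),f_2'(v)$. Pairing with the basis shows that $\iota_vf_a(v)=f'_a(v)$ for all $a$, and $\iota_vf_1(u)=f_1'(u)$ for all $u$. So all the $\iota_v$ coincide on a subspace of dimension at least 2. An isometry of $\mathfrak{sl}_2$ fixing a plane pointwise is the identity or the reflection in that plane. Hence a single $\iota$ serves for infinitely many directions $v$. Since $f_a$ is a homogeneous polynomial in $v$, it serves for all $v$.

\emph{Case 2: these three vectors are always dependent.}
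By (\ref{E:d1}), for general $\ell$ and $v$ every $f_a(v)$ lies in the span $\Pi_v$ of $f_0$ and $f_1(v)$. So the span $\Pi$ of $f_0$ and all the $f_1(u)$ contains every $f_a(v_1,\dots,v_a)$. By (\ref{E:d1}) and (\ref{E:d2}), $\nabla$ preserves $\Pi$. Then (\ref{E:d3}) gives $[f_1(v),f_0]\in\Pi$. Also $f_0\neq0$ for general $\ell$, by (\ref{E:d1}) and Lemma~\ref{L:irr}.

If $\dim\Pi\le2$, it follows that $\Pi$ is a proper subalgebra of $\mathfrak{sl}_2$. It then preserves a line, contrary to Lemma~\ref{L:irr}. So $\Pi=\mathfrak{sl}_2$, and there is an isometry $\iota$ with $\iota f_0=f_0'$ and $\iota f_1=f_1'$. The general plane $\Pi_v$ is nondegenerate, since a pencil of lines cannot consist of tangents to a smooth conic. So $f_a(v)\in\Pi_v$ is determined by its scalar products with $f_0$ and $f_1(v)$. The same holds for $E'$, and hence $\iota f_a(v)=f_a'(v)$.
\end{proof}

It remains to find the sign of $\det\iota$. By Lemma~\ref{L:iso}, all scalar products among the polarized $f_a$ agree, as functions of $\ell$. Apply $\partial_u$ to $\la f_2(v),h\ra$, with $h$ as in that lemma and $\det(v,u)\ne0$. By (\ref{E:d2}) and (\ref{E:d3}), the result is a combination of such scalar products plus a nonzero multiple of $\la[f_1(v),f_0],h\ra$. So this last number agrees. It is the value of a volume form on a basis, and hence $\det\iota=1$. Thus $\iota$ is conjugation by an element of $SL_2$. After a change of basis in $\cnums^2$ we have $f_a=f_a'$ for all $a$, and $E\cong E'$. \qed

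\medskip
By Lemma~\ref{L:iso}, the numbers $\la f_a(v),f_b(v)\ra$ are not all zero. The proof of Lemma~\ref{L:gram} therefore also shows that $J_2$ is never supported on hyperplanes $H_p$ when $E$ is stable with $c_1=0$.

\section{Rank 2 Stable Bundles on $\PS{n}$}

To pass from planes to $\PS{n}$ we need a vanishing result. Write $\ad E$ for the bundle of trace-free endomorphisms.

\begin{Lem}\label{L:van}
Let $E$ be a normalized stable rank 2 bundle on $\PS{2}$ with $(c_1,c_2)\ne(-1,1)$. Then $\Hom(\Omega(1),\ad E)=0$.
\end{Lem}

\begin{proof}
Let $\alpha\colon\Omega(1)\to\ad E$ be nonzero. Rank one quotients of $\Omega(1)$ have degree $\ge0$, and $H^0(\ad E)=0$. So $\alpha$ is injective. The section $\phi=\bigwedge^2\alpha$ of $\ad E(1)$ has a zero. Otherwise $\alpha$ would have cokernel $\mO(1)$, giving $c_2(\ad E)=0$, whereas $c_2(\ad E)=4c_2-c_1^2>0$.

The trace form pulls back under $\alpha$ to an element $\kappa\in H^0(S^2(T\PS{2}(-1)))=S^2\cnums^3$. Its discriminant on $\Omega(1)$ is the quadratic form adjugate to $\kappa$. This discriminant is also a constant multiple of $\tr\phi^2$, which vanishes doubly at a zero of $\phi$. So $\kappa$ is degenerate, and hence a product of two vectors. This gives an isotropic subsheaf $\mO(-1)\subset\Omega(1)$, with quotient $\mI_p$ for some point $p$.

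The image of this subsheaf is a nonzero nilpotent map $E\to E(1)$. If its kernel is $\mO(k)$, then $c_1-k\le k+1$, while stability gives $2k<c_1$. So $c_1=k=-1$, and there are exact sequences
\[
0\to\mO(-1)\to E\to\mI_Z\to0,\qquad 0\to E\to\ad E\to\mI_Z^2(1)\to0,
\]
with $Z$ of length $c_2>0$. The composite $\Omega(1)\to\mI_Z^2(1)$ factors through $\mI_p$, so it is multiplication by a linear form $\ell$. If $\ell=0$, then $\alpha$ maps $\Omega(1)$ isomorphically onto $E$. If $\ell\ne0$, the inclusion $\ell\,\mI_p\subset\mI_Z^2(1)$ forces $Z$ to be the reduced point $p$. In both cases $c_2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}\textup{(ii)} for $n\ge3$]
Barth's restriction theorem \cite{Barth-sb} says that a stable rank 2 bundle stays stable on a general hyperplane, unless it is a null correlation bundle on $\PS{3}$. The Schwarzenberger conditions \cite[Ch.~1, Sec.~6.1]{OSS} exclude $(c_1,c_2)=(0,1)$ for $n\ge4$ and $(c_1,c_2)=(-1,1)$ for $n\ge3$. So on a general plane $P$ the bundle $E_P$ satisfies the hypotheses of Lemma~\ref{L:van}, unless $E$ is a null correlation bundle on $\PS{3}$. The same holds for $E'$.

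Suppose $E$ is a null correlation bundle. Then $E_P$ has a section vanishing only at the null point $p$ of $P$, and its jumping conics form $H_p$. By the last remark of Section~\ref{S:even}, $E'_P$ is not stable. So $E'$ is also a null correlation bundle. It has the same null points, and hence $E'\cong E$.

We may now assume that neither bundle is of this kind. Then $E_P\cong E'_P$ by the case $n=2$, and $(E^*\otimes E')_P\cong\mO_P\oplus\ad E_P$. The summands $\mO_P$ define a rank one subsheaf of the pullback of $E^*\otimes E'$ to the incidence variety of planes. The tangent bundle of that variety relative to $\PS{n}$ restricts to $\Omega_P(1)^{n-2}$ on $P$. So the derivative of the subsheaf is a map $\Omega_P(1)^{n-2}\to\ad E_P$, which vanishes by Lemma~\ref{L:van}. The subsheaf therefore descends to a line bundle of degree zero in $E^*\otimes E'$. This is a nonzero map between stable bundles of the same rank and slope, and so it is an isomorphism.
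\end{proof}

\end{document}
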